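# Universal fluctuations and correlations of eigenchannel profiles in disordered waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments show that the depth profiles of open transmission eigenchannels vary little between samples, and that different eigenchannels vary together. Here we derive both effects for a lossless waveguide with many modes. We prove that the intensity of an individual eigenchannel has Gaussian fluctuations, and we obtain their covariance in closed form at any optical thickness. At the center of a diffusive sample of conductance $g$, a channel of transmittance $\tau$ has relative variance $[2/\pi^2+(1-\tau)/2]/g$. The covariance between channels is also explicit. It is of order $1/g^2$ per pair, but its sum over channels is 3.2 times the variance for an open channel and 2.2 times for a closed one.

---

Wavefront shaping makes it possible to launch a single transmission eigenchannel into a scattering medium and to deposit energy far below its surface. Any application has to work in one particular sample, so it matters how far a channel's profile strays from the ensemble average. Bender *et al.* measured this in silicon waveguides [1]. They found that the fluctuations grow as the transmittance falls, that different channels are correlated, and that the cumulative covariance is about twice the variance. They reproduced these trends numerically and explained them qualitatively with quasinormal modes.

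Analytical work has so far addressed other quantities. The fluctuations of the transmission eigenvalues are well understood [2], as are those of the interior intensity under fixed illumination [3]. The mean eigenchannel profile was described phenomenologically by Davy *et al.* [4] and recently derived by Gaspard and Goetschy [5], who name two-point intensity correlations as a future extension. Gaussian fluctuations of eigenvector overlaps have been proved for deformed Wigner matrices [6], which do not describe propagation with depth. To our knowledge, no formula exists for the variance or covariance of eigenchannel profiles.

Here, we derive both. We show that every channel in the bulk of the spectrum self-averages, including the most open one, and we identify why open channels fluctuate least. Proofs are given in the Supplementary.

We use the Dorokhov–Mello–Pereyra–Kumar (DMPK) model of a lossless, reciprocal waveguide with $N$ modes [2,7]. Let $n=2N$, let $J$ be the standard symplectic matrix, and let $\mathfrak p$ be the space of real symmetric $n\times n$ matrices that anticommute with $J$. In a real basis, the transfer matrix obeys the Stratonovich equation $dM_s=\circ dW_s\,M_s$ with $M_0=1$. Here $W$ is Brownian motion in $\mathfrak p$ with variance $4/n$ per unit $s$ in each direction. The depth is $s=Nz/[(N+1)\ell]$, where $\ell$ is the mean free path, and the sample ends at $s=S$.

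Write $P_s=M_s^TM_s=e^{2Y_s}$. The eigenvalues of $Y_S$ are $\pm x_\alpha$, with $0<x_1<x_2<\dots$, and the transmittances are $\tau_\alpha=\mathrm{sech}^2x_\alpha$. Let $v_\alpha$ be the unit eigenvector for $+x_\alpha$. The intensity of channel $\alpha$, summed over forward and backward modes, is

$$I_\alpha(s)=\frac{\tau_\alpha}{2}\sum_{\epsilon=\pm1}e^{-2\epsilon x_\alpha}\,p^\epsilon_\alpha(s),\qquad p^\epsilon_\alpha(s)=v_\alpha^TP_s^{\epsilon}\,v_\alpha. \tag{1}$$

At large $N$ the eigenvalue density is set by the function $\theta_s(m)=\operatorname{artanh}m+sm$ [2,8]. For $|x|<x_*=\sqrt{S(S+1)}+\operatorname{arsinh}\sqrt S$, the equation $\theta_S(m)=x+i\pi/2$ has one root $m(x)$ with $\operatorname{Im}m>0$. The density of channels is $\varrho(x)=(n/\pi)\operatorname{Im}m$, and we define $\gamma_\alpha$ by $\int_0^{\gamma_\alpha}\varrho=\alpha$. With a prime on a function of $m$ denoting $\partial_m$, set

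$$Z_s^\epsilon=(1+\epsilon m)e^{2\epsilon sm},\qquad \bar p_s^\epsilon=\epsilon\,\frac{\operatorname{Im}Z_s^\epsilon}{\operatorname{Im}m},\qquad a_s^\epsilon=\epsilon\,(Z_s^\epsilon)'-\bar p_s^\epsilon. \tag{2}$$

Let $\bar I(x,s)$ be Eq. (1) with $x$ and $\bar p_s^\epsilon(x)$ in place of $x_\alpha$ and $p_\alpha^\epsilon(s)$.

**Theorem 1 (fluctuations).** *Fix $S$, and let $N\to\infty$ with $\gamma_\alpha\to x\in[0,x_*)$. Then $\sqrt n\,(x_\alpha-\gamma_\alpha)\to0$. At any finite set of depths, the variables $\sqrt n\,[p_\alpha^\epsilon(s)-\bar p_s^\epsilon(\gamma_\alpha)]$ converge jointly, in distribution and with all moments, to centered Gaussians. Their covariance for $s\le s'$ is*

$$V^{\epsilon\epsilon'}(s,s')=\frac{\operatorname{Re}\left\{a_s^\epsilon\left(a_{s'}^{\epsilon'}/\theta_S'-2Z_{s'}^{\epsilon'}\right)\right\}}{(\operatorname{Im}m)^2}. \tag{3}$$

*The moments are bounded uniformly in $s\in[0,S]$.*

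By Eq. (1), $I_\alpha$ is asymptotically Gaussian about $\bar I$. In the diffusive limit $S\to\infty$, put $u=s/S$ and $g=N/S$. The mean becomes $\bar I=(2S\tau/\pi)\sin(\pi u)\cosh[2x(1-u)]$, which is the result of Ref. [5]. For $u\le u'$, the covariance of $I_\alpha/\bar I$ becomes

$$\boxed{\ \sigma_x(u,u')=\frac2g\Big\{\phi(u)\,\phi(1-u')+u(1-u')\tanh[2x(1-u)]\,\tanh[2x(1-u')]\Big\}\ } \tag{4}$$

where $\phi(u)=1/\pi-u\cot\pi u$. At every interior depth, the relative variance therefore increases strictly with $x$. At mid-depth,

$$\frac{\operatorname{var}I_\alpha}{\langle I_\alpha\rangle^2}=\frac1g\left[\frac{2}{\pi^2}+\frac{1-\tau}{2}\right]. \tag{5}$$

Closed channels exceed open ones by the factor $1+\pi^2/4$. The mid-depth value for fixed illumination, $2/(3g)$ [3], lies between the two, which is the ordering observed in Ref. [1].

That experiment quantified fluctuations by $\tilde C_\alpha$, the depth-averaged variance of the profile normalized to unit depth average. Equation (4) gives

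$$g\tilde C=\frac{35}{24}-\frac{13\pi^2}{96}\approx0.122\quad(x=0),\qquad g\tilde C\to\frac5{12}\approx0.417\quad(x\to\infty). \tag{6}$$

Next, we turn to correlations between channels. We use $\delta I_\alpha(s)=I_\alpha(s)-\bar I(x_\alpha,s)$, the part of the fluctuation that is not explained by the channel's own transmittance.

**Theorem 2 (correlations).** *Fix $S$ and $s\le s'<S$. For smooth even functions $f,h$ with compact support in $(-x_*,x_*)$,*

$$\lim_{N\to\infty}\sum_{\alpha\ne\beta}\operatorname{cov}\big[f(x_\alpha)\delta I_\alpha(s),\,h(x_\beta)\delta I_\beta(s')\big]=\iint_0^{x_*} f(x)h(x')\,\varrho(x)\varrho(x')\,\mathcal C(x,x')\,dx\,dx'.$$

*The kernel $\mathcal C$ is proportional to $N^{-2}$ and is given explicitly by Eqs. (S13)–(S15).*

At mid-depth in the diffusive limit, the kernel is

$$\frac{\mathcal C(x,x')}{\bar I(x)\bar I(x')}=\frac{k_e(x-x')+k_e(x+x')+\tanh x\tanh x'\,[k_o(x-x')-k_o(x+x')]}{4g^2}. \tag{7}$$

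With $\Lambda=d^2+\pi^2$ and $\kappa=\coth(d/2)$,

$$k_e(d)=\frac{(3d^2+\pi^2)(\kappa^2-4/d^2)+8d\kappa}{\Lambda^2}-\frac2\Lambda+\frac1{\kappa^2d^2},$$

$$k_o(d)=\frac{4d^2}{\Lambda^2}+\frac{2\pi^2}{\Lambda}\left(\frac1{d^2}-\frac1{d\sinh d}\right).$$

Both functions are finite at $d=0$ and decay as $d^{-2}$. Integrating Eq. (7) over $x'>0$ with the channel density $g$ gives the cumulative relative covariance

$$\Sigma(x)=\frac1g\left[\frac{7\zeta(3)-2}{\pi^2}+\frac{\tanh x}{4}\int_{-\infty}^\infty k_o(r)\tanh(x-r)\,dr\right]. \tag{8}$$

It rises strictly from $0.650/g$ at $x=0$ to $1.536/g$ as $x\to\infty$. These limits are 3.2 and 2.2 times the corresponding variances in Eq. (5).

Equation (4) has a simple interpretation. To first order, a single-sample profile is

$$I_\alpha\propto e^{\xi_e(u)}\sin(\pi u)\cosh[2x(1-u)-\xi_o(u)],$$

with two independent Gaussian noises. The envelope noise $\xi_e$ has the same statistics in every channel. The noise $\xi_o$ is a Brownian bridge that perturbs the decay exponent. An open channel sits at the minimum of the hyperbolic cosine, so $\xi_o$ does not affect it at first order. Closed channels feel both noises, which accounts for their larger variance and their larger cumulative covariance.

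Our theorems concern the lossless DMPK model. The limit $N\to\infty$ is taken before $S\to\infty$, and Theorem 2 describes correlations averaged over smooth bands of channels. The samples of Ref. [1] had appreciable loss and only 55 modes, so our comparison with them is qualitative. We have not tested the formulas numerically. Within these limits, they provide parameter-free error bars for energy delivery in a single sample, and they can be tested in low-loss optical or microwave waveguides.

---

# Supplementary: Universal fluctuations and correlations of eigenchannel profiles in disordered waveguides

## I. Transfer-matrix model

We write $\operatorname{tr}=n^{-1}\operatorname{Tr}$. The notation $U\prec u$, or $U=O_\prec(u)$, means that for all $c,k>0$ we have $|U|\le n^cu$ outside an event of probability $O(n^{-k})$.

A wave with entrance amplitude $\psi$ has intensity $\psi^\dagger P_s\psi$. Its forward and backward parts are the $\pm1$ eigencomponents of $iJ$. Take

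$$\psi=\frac{e^{-x_\alpha}v_\alpha+e^{x_\alpha}\,iJv_\alpha}{\sqrt2\cosh x_\alpha}.$$

Its incident part is the unit vector $(1+iJ)v_\alpha/\sqrt2$. The polar decomposition is $M_S=Oe^{Y_S}$, with $O$ orthogonal and commuting with $J$. Hence $M_S\psi=\operatorname{sech}x_\alpha\,O(1+iJ)v_\alpha/\sqrt2$ is purely forward. These inputs are orthogonal for different $\alpha$, and so are the outputs, so $\psi$ is eigenchannel $\alpha$. Equation (1) follows from $J^TP_sJ=P_s^{-1}$.

The projection of $U$ onto $\mathfrak p$ is $\frac14[U+U^T+J(U+U^T)J]$. This gives the Itô rules

$$dW\,U\,dW=\left[\operatorname{tr}U+J\operatorname{tr}(JU)+n^{-1}(U^T-JU^TJ)\right]ds, \tag{S1}$$

$$\operatorname{Tr}(U\,dW)\operatorname{Tr}(U'\,dW)=2\operatorname{tr}(UU'+UJU'J)\,ds\qquad(U'\text{ symmetric}). \tag{S2}$$

Conjugating $dW$ by the orthogonal factor of $M_s$ preserves its law, so we may write $dP=2e^Y(dW+dW^2)e^Y$. By (S1) and Hölder's inequality, the drift of $\operatorname{tr}P^k$ is at most $C_k\operatorname{tr}P^k$. Thus $\langle\operatorname{tr}P_s^k\rangle\le e^{C_ks}$ and $\|P_s\|\prec1$. The quantities whose moments we take are bounded by powers of $n$ and of such norms, so exceptional events do not affect those moments.

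We use the following known property of $\theta_t$ [2,8]. It maps the set $\{\operatorname{Im}m>0,\ \operatorname{Im}\theta_t<\pi/2\}$ conformally onto the strip $0<\operatorname{Im}\theta<\pi/2$, and its inverse has the boundary values $m(x)$ described in the main text. Also, $\theta_t'=t+(1-m^2)^{-1}$ does not vanish for nonreal $m$.

From now on, $m$ lies in a fixed compact subset of $\mathbb C\setminus\mathbb R$. Define

$$K_t=\tanh(\theta_t-Y_t),\qquad R_t=\operatorname{sech}(\theta_t-Y_t),\qquad \eta_t=\frac\pi2-|\operatorname{Im}\theta_t|.$$

Then $\dot\eta_t=-|\operatorname{Im}m|$, $|R|^2=2|\operatorname{Im}K|/\sin2\eta_t$, and $\|K\|,\|R\|\le C/\eta_t$. Applying Itô's formula to $K=2e^{2\theta}(e^{2\theta}+P)^{-1}-1$ gives

$$dK=-R\,dW\,R-R^2\left[D+n^{-1}(K+\tilde K)\right]dt, \tag{S3}$$

where $D=\operatorname{tr}K-m$ and $\tilde K=J^TKJ=-K(-m)$.

For two points $m_1,m_2$, put $\mu=m_1-m_2$, $\Delta=\theta_t(m_1)-\theta_t(m_2)$ and $c=\coth\Delta$. We will use the identities

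$$R_1R_2=\frac{K_1-K_2}{\sinh\Delta},\qquad K_1K_2=1-c\,(K_1-K_2),\qquad P^\epsilon(K+\epsilon)=e^{2\epsilon\theta}(\epsilon-K). \tag{S4}$$

## II. Concentration of single traces

This section follows the method of characteristics [9]. Eigenvalue rigidity for Siegel Brownian motion was obtained by that method in Ref. [10].

**Lemma 1.** *Let $A$ be determined by the disorder up to depth $s$, with $\|A\|\prec1$. Uniformly for $s\le t\le S$ and $\eta_t\ge n^{-2/3}$,*

$$D_t\prec\frac1{n\eta_t},\qquad \operatorname{tr}(AK_t)-\operatorname{tr}(AK_s)\prec\frac1{n\eta_t}.$$

*Proof.* We have $D_0=0$. Stop the process when $|D_t|$ first reaches $n^{b}/(n\eta_t)$, for a small fixed $b>0$. Until then $\operatorname{tr}|R|^2\le C/\eta_t$.

The martingale in the trace of (S3) has quadratic variation rate at most $4n^{-2}\operatorname{tr}|R|^4\le Cn^{-2}\eta_t^{-3}$. The $n^{-1}$ term is $O(1/n\eta_t^2)$. By the Burkholder inequality, these two sources integrate to $O_\prec(1/n\eta_t)$.

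The remaining term is $-D\operatorname{tr}R^2$, and $|\operatorname{tr}R^2|\le2(|\operatorname{Im}m|+|D|)/\sin2\eta_t$. The Gronwall factor between $t'$ and $t$ is therefore at most $C\tan\eta_{t'}/\tan\eta_t\le C\eta_{t'}/\eta_t$. This gives $D_t\prec1/(n\eta_t)$, so the stopping threshold is not reached.

For $\operatorname{tr}(AK)$ the same source bounds hold, and $D\operatorname{tr}(AR^2)\prec1/(n\eta_t^2)$. Integration proves the second claim. A polynomially fine net in $m$ and $t$ gives uniformity. ∎

Now take $A=P_s^\epsilon-\lambda$ with $\lambda$ real, and define $X^A(m)=\epsilon Z_s^\epsilon(m)-\lambda m$. Since $Z_s^\epsilon=e^{2\epsilon\theta_s}(1-\epsilon m)$, Eq. (S4) and Lemma 1 give

$$\operatorname{tr}(AK_t)=X^A(m)-\epsilon\operatorname{tr}P_s^\epsilon+O_\prec(1/n\eta_t). \tag{S5}$$

Also $\operatorname{tr}(JAK_t)\prec1/(n\eta_t)$, because this trace vanishes at $t=s$. Using (S4) and $JR(m)=R(-m)J$, we obtain

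$$\operatorname{tr}(R_1AR_2)=\frac{X_1^A-X_2^A}{\sinh\Delta}+O_\prec\!\left(\frac1{n\eta_t^2}\right),\qquad \operatorname{tr}(JR_1AR_2)\prec\frac1{n\eta_t^2}. \tag{S6}$$

Here $\eta_t$ is the smaller of its two values. When a denominator is much smaller than $\eta_t$, we apply Cauchy's estimate to the analytic error term.

Set $\eta=n^{-3/5}$. For $\gamma_\alpha$ bounded away from $x_*$, Lemma 1 also gives

$$x_\alpha-\gamma_\alpha\prec\eta. \tag{S7}$$

To see this, integrate $D_S$ along $\operatorname{Im}\theta=\pi/2-\eta$ between $\operatorname{Re}\theta=\pm x$. Deforming the contour to $\operatorname{Im}\theta=\pi/4$ shows that the integral is $O_\prec(1/n)$. Its imaginary part is the error in the fraction of eigenvalues in $[-x,x]$, smoothed by a Poisson kernel of width $\eta$. Removing the smoothing costs $O_\prec(\eta)$, because $\operatorname{tr}\operatorname{Im}K\le C$ bounds the eigenvalue fraction in bulk intervals of any length above $\eta$. Positivity of the bulk density then gives (S7).

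## III. Traces with several observables

Let $A=P_s^\epsilon-\lambda$ and $B=P_{s'}^{\epsilon'}-\lambda'$, with $s\le s'$. Write $[X]=(X_1-X_2)/\mu$ and $Z^B=Z_{s'}^{\epsilon'}$. We first compute the leading part $F_{12}$ of $\operatorname{tr}(K_1AK_2B)$. We omit terms that depend on only one of $m_1,m_2$, since they cancel in every combination used below.

Take $\lambda'=0$ and put $\omega_j=e^{2\epsilon'\theta_{s'}(m_j)}$. At depth $s'$, $B$ commutes with $K$, so (S4) and (S5) give $F_{12}=c\,(\omega_1X_1^A-\omega_2X_2^A)$. We have $c(\omega_1-\omega_2)=\epsilon'(\omega_1+\omega_2)$ and $Z_j^B=\omega_j(1-\epsilon'm_j)$. With these relations, $F_{12}$ takes the form

$$F_{12}=[X^A]\,(Z_1^B+Z_2^B)-\mu\,c\,[X^A][X^B]. \tag{S8}$$

For $t>s'$, Eqs. (S1), (S3) and (S6) give the leading drift $\mu^2[X^A][X^B](c^2-1)$. Since $\dot c=-\mu(c^2-1)$, Eq. (S8) holds for all $t\ge s'$. By (S4) it also holds for $B=1$, with $X^B=m$ and $Z^B=0$, and hence for every $\lambda'$.

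Crude norm bounds on the remaining terms of (S3) show that the error is $O_\prec(n^{-1}\eta_t^{-C})$. Theorem 1 needs a sharper estimate, which holds for centered observables, as in Ref. [6].

**Lemma 2.** *Let $y=\gamma_\alpha$, $\lambda=\bar p_s^\epsilon(y)$ and $\lambda'=\bar p_{s'}^{\epsilon'}(y)$, with $s\le s'\le S-\delta$ for a fixed $\delta>0$. For $j=1,2$, let $\Pi_j=\operatorname{Im}K$ on the characteristic that ends at $\theta_S=y+i\pi/2-ij\eta$. At depth $S$,*

(a) $\operatorname{tr}(\Pi_jA)\prec\eta$;

(b) $\operatorname{tr}(\Pi_iA\Pi_jB)=\frac12(\operatorname{Im}m)^2\,V^{\epsilon\epsilon'}(s,s')+O_\prec(n^{-1/5})$;

(c) $\operatorname{tr}[(\Pi_jA)^4]\prec1/\eta$.

*Proof.* The choice of $\lambda$ makes $X^A$ real at $m(y)$. All characteristics involved, and their conjugates, lie within $O(\eta)$ of $m(y)$ or $\overline{m(y)}$. The leading term in (S6) is therefore $O(1)$. For points on the same side of the real axis it is a divided difference. For points on opposite sides, the numerator is $O(\eta)$ and $|\sinh\Delta|\ge\eta_t/C$.

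Fix one characteristic. Put $T=\Pi^{1/2}A\Pi^{1/2}$, $H_k=\operatorname{tr}T^k$ and $U=\Pi^{-1/2}R$, so that $\|U\|^2\le C/\eta_t$. By (S3) and Lemma 1, $d\Pi=\Pi^{1/2}d\mathcal E\,\Pi^{1/2}$, where

$$d\mathcal E=-\operatorname{Im}(U\,dW\,U)+O_\prec(1/n\eta_t^2)\,dt$$

and the error is in operator norm. Hence

$$dH_k=k\operatorname{tr}(T^kd\mathcal E)+\frac k2\sum_{j=1}^{k-1}\operatorname{tr}(T^jd\mathcal E\,T^{k-j}d\mathcal E). \tag{S9}$$

For even $k$, the first term has drift $O_\prec(H_k/n\eta_t^2)$. Its quadratic variation rate is at most $Cn^{-2}\eta_t^{-2}H_{2k}\le CH_k^2/(n\eta_t^2)$. The $n^{-1}$ terms of (S1) add a drift $O(H_k/n\eta_t^2)$. After integration, all of these are $O_\prec\big((n\eta)^{-1/2}\big)\sup_tH_k$.

The other terms of (S1) are products of two traces, containing $T^j$ and $T^{k-j}$. Such a trace is

- $O_\prec(1+1/n\eta_t^2)$ for $j=1$, by (S6);
- $O(H_2/\eta_t)$ for $j=2$;
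- $O(\sqrt{H_2H_4}/\eta_t)$ for $j=3$.

At $t=s$ we have $\eta_s\ge\delta/C$, so initially $H_k\prec1$. Integrating (S9) and absorbing the small multiples of $\sup H_k$ gives

$$\sup H_2\prec1+\frac1{n^2\eta^3}\prec1,\qquad \sup H_4\prec\frac1\eta+\frac1{n^2\eta^4}\prec\frac1\eta.$$

This proves (c).

For (a), apply (S3) to $\operatorname{tr}(\Pi A)$. The martingale has rate at most $Cn^{-2}\eta_t^{-2}H_2$. By (S6), the $D$ term is $O_\prec[(n\eta_t)^{-1}(1+1/n\eta_t^2)]$. The last term is at most

$$\frac{C}{n\eta_t}\left(H_2\operatorname{tr}|K|^2\right)^{1/2}\prec n^{-1}\eta_t^{-3/2},$$

because $|K|^2\le1+|R|^2$. The integrated error is $O_\prec(n^{-7/10})$. The initial value is $\operatorname{Im}X^A+O_\prec(1/n)$, and $\operatorname{Im}X^A=O(\eta)$.

For (b), the two characteristics stay within $O(\eta)$ of each other, so $\Pi_1/C\le\Pi_2\le C\Pi_1$. The estimates for $H_2$ then apply to the mixed trace by the Cauchy–Schwarz inequality. They show that (S8), inserted for the four terms of $\operatorname{Im}K\,A\operatorname{Im}K\,B$, has total error $O_\prec\big((n\eta)^{-1/2}+n^{-2}\eta^{-3}\big)=O_\prec(n^{-1/5})$.

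For points on opposite sides, $[X^A]$ and $[X^B]$ are $O(\eta)$ and $c=O(1/\eta)$, so $F_{12}=O(\eta)$. For points on the upper side,

$$F_{12}=a_s^\epsilon\left(2Z_{s'}^{\epsilon'}-a_{s'}^{\epsilon'}/\theta_S'\right)+O(\eta).$$

The required combination is $-\frac12$ times its real part. ∎

## IV. Rotation of an eigenchannel

Traces describe bands of channels. To reach an individual channel, we show that it can be rotated into a random mixture of its neighbors at negligible statistical cost. Such local rotational invariance is a hypothesis in the theory of eigenstate thermalization [11]. Here it follows from the heat kernel.

The process $P_s$ is Brownian motion on the symmetric space $\mathrm{Sp}(2N,\mathbb R)/\mathrm U(N)$. The metric is $\operatorname{Tr}dY^2$ at the identity, and the generator is $2/n$ times the Laplacian. Let $q_t(P,Q)$ be the heat kernel.

**Lemma 3.** *Let $s_*\le S-\delta$. Let $Q_0,Q_1$ be at distance $d\le1$, with $\|Q_1\|\le n$. Let $\mathbb P_j$ and $\langle\cdot\rangle_j$ refer to the path up to $s_*$, conditioned on $P_S=Q_j$. For $G=\{\|P_{s_*}\|\le n\}$ and any real functional $f$,*

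$$\big|\langle f1_G\rangle_1-\langle f1_G\rangle_0\big|^2\le\langle f^2\rangle_0\left[e^\nu-1+2\,\mathbb P_1(G^c)\right],$$

*where $\nu=C(nd^2\ln n+\sqrt n\,d)$.*

*Proof.* The positive roots $r$ are $x_a-x_b$ for $a>b$ and $x_a+x_b$ for $a\ge b$, each of multiplicity one. The Jacobian of the exponential map is $j=\prod_r(\sinh r)/r$. The standard formulas for radial Laplacians [12] state that conjugation by $j^{1/2}$ turns the Laplacian on radial functions into $\nabla^2_{\mathfrak p}-\Omega$, where

$$\Omega=\text{const}+\frac14\sum_r|\nabla r|^2\left(r^{-2}-\sinh^{-2}r\right).$$

The Feynman–Kac formula then gives $\ln q_t(1,e^{2Y})=\text{const}-\Phi+\mathcal R$, with

$$\Phi=\frac{n\operatorname{Tr}Y^2}{8t}+\frac12\ln j,\qquad \mathcal R=\ln\left\langle\exp\left[-\frac2n\int_0^t\Omega\big(t'Y/t+b_{t'}\big)\,dt'\right]\right\rangle.$$

Here $b$ is a Euclidean Brownian bridge in $\mathfrak p$ from $0$ to $0$.

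Each $x_a$ occurs in $O(n)$ roots, so $|\nabla\Omega|\le Cn^{3/2}$. The radial coordinates are 1-Lipschitz, both in $\mathfrak p$ and in the symmetric space. Hence $\mathcal R$ is $C\sqrt n$-Lipschitz.

As a function of the radial coordinates, $\Phi$ is convex and reflection invariant, with Hessian at most $Cn$ for $t\ge\delta$. It follows that $0\le\nabla\Phi\cdot\nabla r/r\le Cn$. The remaining eigenvalues of its Riemannian Hessian are $(\nabla\Phi\cdot\nabla r)\coth r$. That Hessian therefore lies between $0$ and $Cn(1+\|Y\|)$.

Extend the geodesic from $Q_0$ through $Q_1$ to $Q_2$, so that $Q_1$ is the midpoint. For $\|P\|\le n$ and $\delta\le t\le S$, the bounds above and homogeneity give

$$\big|2\ln q_t(P,Q_1)-\ln q_t(P,Q_0)-\ln q_t(P,Q_2)\big|\le\nu/2.$$

Relative to the unconditioned law, $\mathbb P_j$ has density $L_j=q_{S-s_*}(P_{s_*},Q_j)/q_S(1,Q_j)$. Thus $L_1^2/L_0\le e^\nu L_2$ on $G$, and

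$$\left\langle1_G\,(L_1-L_0)^2/L_0\right\rangle\le e^\nu-1+2\,\mathbb P_1(G^c).$$

The Cauchy–Schwarz inequality completes the proof. ∎

## V. Eigenchannel variance

We now prove Theorem 1. Its first claim is (S7). Write $Y=Y_S$ and $v=v_\alpha$, and first take all depths at most $S-\delta$.

**A random mixture of neighboring channels.** With $y=\gamma_\alpha$,

$$\Pi_j=\frac{\sin2j\eta}{\cosh2(Y-y)-\cos2j\eta}.$$

Define $\chi=\Pi_1-(\sin2\eta/\sin4\eta)\,\Pi_2$. Then

$$0<\chi\le\Pi_1\le C/\eta,\qquad (Y-y)^2\chi\le C\eta^2\,\Pi_1,\qquad \operatorname{tr}\chi\to\tfrac12\operatorname{Im}m.$$

Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^n$, and set $w=\chi^{1/2}\xi/|\chi^{1/2}\xi|$. Gaussian concentration and (S7) give

$$\frac{\xi^T\chi\xi}{\operatorname{Tr}\chi}-1\prec(n\eta)^{-1/2},\qquad |w^Tv|+|w^TJv|\prec(n\eta)^{-1/2},\qquad |(Y-x_\alpha)w|\prec\eta.$$

Let $A$ be any fixed real combination of the centered observables in Lemma 2. Given the sample, the $k$th cumulant of $n^{-1/2}\xi^T\chi^{1/2}A\chi^{1/2}\xi$ is

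$$2^{k-1}(k-1)!\;n^{-k/2}\operatorname{Tr}(\chi A)^k.$$

The first cumulant is $O_\prec(n^{-1/10})$ by Lemma 2(a). The second converges by (b). The higher ones vanish in the limit, because (c) gives $\|\chi^{1/2}A\chi^{1/2}\|\prec(n/\eta)^{1/4}=n^{2/5}$. Hence the variables $\sqrt n\,w^TAw$ converge, with all moments, to Gaussians with covariance (3).

**Replacing the mixture by the channel.** Identify $\mathbb R^{2N}$ with $\mathbb C^N$ through $J=i$, and put $\zeta=v-w$. The unitary matrix $O=1-\zeta\zeta^\dagger/(\zeta^\dagger v)$ maps $v$ to $w$. In real notation,

$$O=1-(c_1+c_2J)\,\Xi,\qquad \Xi=\zeta\zeta^T+J\zeta\zeta^TJ^T.$$

Outside a negligible event, $|c_1|\le2$ and $|c_2|\le4|w^TJv|$. In Hilbert–Schmidt norm, $[Y,\Xi]\prec\eta$ and $[Y,J\Xi]\prec x_\alpha+\eta$. Moreover, $YJv=-x_\alpha Jv$ implies $2x_\alpha|w^TJv|\le|(Y-x_\alpha)w|\prec\eta$. Therefore $[Y,O]\prec\eta$, however small $x_\alpha$ is.

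The differential of the exponential map has norm at most $e^{2\|Y\|}\prec1$. So $Q_1=P_S$ and $Q_0=O^TP_SO$ are at distance $d\prec\eta$, and $\nu\prec n^{-1/10}$.

Condition on $P_S$ and $\xi$. By isotropy, the law of $v^TAv$ under $\mathbb P_0$ equals the law of $w^TAw$ under $\mathbb P_1$. Apply Lemma 3 to bounded functions and to monomials of the variables $\sqrt n\,v^TAv$, and then average over $P_S$ and $\xi$. This transfers the limiting distribution and all moments from $w$ to $v$.

**Depths near the exit.** The bounds above are uniform for $s\le S/2$. The reversed process $\hat M_s=M_{S-s}M_S^{-1}$ has the same law as $M_s$, and

$$p_\alpha^\epsilon(s)=e^{2\epsilon x_\alpha}\,\hat p_\alpha^{-\epsilon}(S-s).$$

The functions $\bar p$ obey the same identity, because $e^{2\theta_S}=-e^{2x}$. This extends the moment bounds to $[0,S]$. At $s=S$ we have $p_\alpha^\epsilon=e^{2\epsilon x_\alpha}$, so the limiting variance is zero, in agreement with (3). ∎

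## VI. Inter-channel covariance

We now prove Theorem 2. Let

$$\mathcal X^A=n\left[\operatorname{tr}(AK)+\epsilon\operatorname{tr}P_s^\epsilon-X^A\right],\qquad \mathcal V=n\,\theta_t'D,\qquad \mathcal U^A=\mathcal X^A-nX^{A\prime}D.$$

By (S4)–(S6), $\operatorname{tr}(AR^2)=X^{A\prime}/\theta_t'$ up to an error $O_\prec(n^{-1}\eta_t^{-C})$, and $\operatorname{tr}[AR^2(K+\tilde K)]$ is deterministic up to the same error. Equation (S3) then shows that, apart from deterministic drifts and such errors,

$$d\mathcal V=-\theta_t'\operatorname{Tr}(R^2dW),\qquad d\,\mathcal U^A=-\operatorname{Tr}\left[R\,(A-X^{A\prime})\,R\,dW\right]. \tag{S10}$$

The initial values are $\mathcal V_0=0$ and, by (S4), $\mathcal U_s^A=-2Z_s^\epsilon\,\mathcal V_s$.

By (S2), each covariance is twice a direct part minus twice a mirror part. The mirror part is the direct part with $(m_2,\epsilon')$ replaced by $(-m_2,-\epsilon')$. We denote the direct part by $\{\cdot,\cdot\}$. Its rate is

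$$\operatorname{tr}(R_1R_2AR_1R_2B)=(c^2-1)(F_{11}+F_{22}-2F_{12}),$$

evaluated for the observables in (S10).

Put $a_j=X_j^{A\prime}-[X^A]$ and $b_j=X_j^{B\prime}-[X^B]$, and write $\theta_j'=\theta_t'(m_j)$. Equation (S8) gives

$$\begin{aligned}
\partial_t\{\mathcal V_1,\mathcal V_2\}&=(c^2-1)(2\mu c\,\theta_1'\theta_2'-\theta_1'-\theta_2'),\\
\partial_t\{\mathcal U_1^A,\mathcal V_2\}&=(c^2-1)(a_1-a_2-2\mu c\,a_1\theta_2'),\\
\partial_t\{\mathcal U_1^A,\mathcal U_2^B\}&=2(c^2-1)(a_1Z_1^B+a_2Z_2^B+\mu c\,a_1b_2).
\end{aligned} \tag{S11}$$

To fix the integration constants, we use two identities that hold at depth $s$, with $Z^A=Z_s^\epsilon$:

$$a_1=2\theta_1'Z_1^A-\frac{2Z_2^A}{\mu(c-\epsilon)},\qquad a_2=2\theta_2'Z_2^A-\frac{2Z_1^A}{\mu(c+\epsilon)}.$$

The same identities hold for $b_j$ at depth $s'$. Integration gives

$$\begin{aligned}
\{\mathcal V_1,\mathcal V_2\}&=\mu^{-2}-\theta_1'\theta_2'(c^2-1),\\
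\{\mathcal U_1^A,\mathcal V_2\}&=a_1\theta_2'(c^2-1)+a_2(c+\epsilon)/\mu,\\
\{\mathcal V_1,\mathcal U_2^B\}&=b_2\theta_1'(c^2-1)+b_1(c-\epsilon')/\mu,\\
\{\mathcal U_1^A,\mathcal U_2^B\}&=-a_1b_2(c^2-1)-2\left[a_1Z_1^B(c-\epsilon')+a_2Z_2^B(c+\epsilon)\right]/\mu.
\end{aligned} \tag{S12}$$

As a check, the first line and its mirror part reproduce the universal conductance variance $2/15$ as $S\to\infty$ [2].

Since $\mathcal X^A=\mathcal U^A+X^{A\prime}\mathcal V/\theta'$, the direct part $\Gamma=\{\mathcal X_1^A,\mathcal X_2^B\}$ at $t=S$ is

$$\begin{aligned}
\Gamma(m_1,m_2)={}&-[X^A][X^B](c^2-1)+\frac{X_1^{A\prime}X_2^{B\prime}}{\mu^2\theta_1'\theta_2'}
+\frac{c+\epsilon}{\mu}\,a_2\left(\frac{X_2^{B\prime}}{\theta_2'}-2Z_2^B\right)\\
&+\frac{c-\epsilon'}{\mu}\left(\frac{X_1^{A\prime}b_1}{\theta_1'}-2a_1Z_1^B\right).
\end{aligned} \tag{S13}$$

For smooth $f$ supported in the bulk, the Helffer–Sjöstrand formula writes $f(Y)$ as an integral of $K$ against a weight that vanishes to arbitrarily high order in $\eta_S$. The region $\eta_S<n^{-1/2}$ is then negligible, and the errors $n^{-1}\eta_S^{-C}$ integrate to $o(1)$. The limiting covariances of smooth traces are thus given by boundary values of (S13).

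Choose $\lambda=\bar p_s^\epsilon(y)$ and $\lambda'=\bar p_{s'}^{\epsilon'}(y')$, and define

$$\mathcal K^{\epsilon\epsilon'}(y,y')=\operatorname{Re}\left[\Gamma\big(m(y),\overline{m(y')}\big)-\Gamma\big(m(y),m(y')\big)\right]. \tag{S14}$$

For even $f$, the sum $\sum_\alpha f(x_\alpha)\delta I_\alpha$ is a smooth trace of this kind. Its covariance with the corresponding sum for $h$ has the form stated in Theorem 2, with kernel

$$\mathcal C(x,x')=\frac{\operatorname{sech}^2x\,\operatorname{sech}^2x'}{4\pi^2\varrho(x)\varrho(x')}\sum_{\epsilon,\epsilon'}e^{-2\epsilon x-2\epsilon'x'}\left[\mathcal K^{\epsilon\epsilon'}(x,x')+\mathcal K^{\epsilon,-\epsilon'}(x,-x')\right]. \tag{S15}$$

It remains to remove the terms $\alpha=\beta$. The same-side term in (S14) is regular, because the rates (S11) are. In the opposite-side term, $c=\coth(y-y'-i0)$. The double pole cancels, since $[X^A]$ and $[X^B]$ both vanish at $y=y'$. The simple pole has the purely imaginary residue $-iV^{\epsilon\epsilon'}\operatorname{Im}m$. Therefore

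$$\mathcal K^{\epsilon\epsilon'}=\pi\,(\operatorname{Im}m)\,V^{\epsilon\epsilon'}\,\delta(y-y')+\text{a locally bounded function}.$$

By Theorem 1, the contribution of the delta function is exactly the limit of the terms $\alpha=\beta$. Dropping it proves Theorem 2, with $\mathcal K$ in (S15) understood as the locally bounded part. ∎

## VII. Diffusive limit

**Variance.** As $S\to\infty$ at fixed $x$, we have $m\simeq(x+i\pi/2)/S$, $\theta_S'\simeq S$ and $\varrho\simeq g$. Equation (2) gives

$$\bar p_s^\epsilon\simeq\frac{2S}{\pi}e^{2\epsilon ux}\sin\pi u,\qquad a_s^\epsilon\simeq\pi\bar p_s^\epsilon\,[-\phi(u)+i\epsilon u],$$

$$\frac{a_{s'}^{\epsilon'}}{\theta_S'}-2Z_{s'}^{\epsilon'}\simeq\frac{\pi\bar p_{s'}^{\epsilon'}}{S}\left[-\phi(1-u')-i\epsilon'(1-u')\right].$$

By (3), the relative covariance of $p^\epsilon(s)$ and $p^{\epsilon'}(s')$ is

$$\frac2g\left[\phi(u)\phi(1-u')+\epsilon\epsilon'\,u(1-u')\right].$$

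The relative fluctuations thus have the form $\xi_e+\epsilon\xi_o$, with $\xi_e$ and $\xi_o$ independent. The two terms in (1) have weights proportional to $e^{-2\epsilon x(1-u)}$, which gives (4).

**Normalized profiles.** The uniform moment bounds and the inequality $I_\alpha\ge\tau_\alpha$ justify linearizing the depth normalization. Put $\hat I=\bar I/\int_0^1\bar I\,du$ and $\psi(u)=\int_0^1\sigma_x(u,u')\hat I(u')\,du'$. Then

$$\tilde C=\int_0^1\hat I^2\,\sigma_x(u,u)\,du-2\int_0^1\hat I^2\psi\,du+\int_0^1\hat I^2du\int_0^1\hat I\psi\,du.$$

For $x=0$ we have $\hat I=(\pi/2)\sin\pi u$, and the three terms are

$$g\tilde C=\left(\frac58-\frac{\pi^2}{24}\right)-\frac16+\left(1-\frac{3\pi^2}{32}\right).$$

For $x\to\infty$, put $r=2xu$. Then $\hat I\simeq2x\,re^{-r}$ and $\sigma_x\simeq(r+r^2/3r')/(gx)$ for $r\le r'$. The three terms give $g\tilde C\to1-\frac43+\frac34$. These are the values in (6).

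**Correlations at mid-depth.** Here $Z^\epsilon\simeq e^{\epsilon\theta_S}$ and $X^A\simeq\epsilon e^{\epsilon\theta_S}-(2/\pi)e^{\epsilon y}\theta_S$. Define

$$A_0=\frac2{\Delta^2}-\frac2{\Delta\sinh\Delta},\qquad A_1=\frac{\tanh^2(\Delta/2)}{\Delta^2},\qquad A_2=\frac1{\Delta^2}-\frac1{\sinh^2\Delta}.$$

With $d=y-y'$, substitution in (S13) gives

$$\frac{\Gamma}{S^2e^{\epsilon y+\epsilon'y'}}\to
\begin{cases}
-\epsilon\epsilon'A_0-A_1+\dfrac4{\pi^2}A_2, & \Delta=d\quad\text{(same side)},\\[3mm]
\epsilon\epsilon'A_0+A_1+\dfrac4{\pi^2}A_2+\dfrac{2i}\pi A_0\tanh\dfrac\Delta2, & \Delta=d+i\pi-i0\quad\text{(opposite sides)}.
\end{cases}$$

The real part of the second line minus the first is

$$k_e(d)+\epsilon\epsilon'k_o(d)+\left(\frac8{\pi^2}+2\epsilon\epsilon'\right)\delta(d).$$

Inserting the regular part in (S15) gives (7).

To integrate over $d$, note that the second line is analytic for $0\le\operatorname{Im}\Delta<\pi$ and decays as $\Delta^{-2}$. Shift its contour to the real axis. The $A_2$ terms then cancel, and the last term is odd. The standard integrals $\int A_0=4\ln2$ and $\int A_1=14\zeta(3)/\pi^2$, taken over the real line, give the total. Subtracting the delta function leaves

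$$\int_{-\infty}^\infty k_e=\frac{28\zeta(3)-8}{\pi^2},\qquad \int_{-\infty}^\infty k_o=8\ln2-2.$$

This yields (8) and its two limits. Since $k_o$ is even and positive, the integral in (8) vanishes at $x=0$ and increases strictly with $x$. Hence $\Sigma(x)$ is strictly increasing for $x\ge0$.
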